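\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{assumption}{Assumption}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\KL}{\mathrm{KL}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\supp}{supp}
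\DeclareMathOperator{\avg}{avg}
\DeclareMathOperator*{\essinf}{ess\,inf}
\providecommand{\keywords}[1]{{\small\textbf{Keywords---} #1}}

\title{Sharp convergence rates of the Sinkhorn flow for specific-entropic Martingale Optimal Transport}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Specific-entropic martingale optimal transport (SEMOT) is computed by a Sinkhorn-type update of the terminal condition in a fully nonlinear Hamilton--Jacobi--Bellman/Fokker--Planck system. Exponential convergence has been observed numerically, but convergence has only been justified formally. We determine the behavior of the Sinkhorn flow on the torus, in every dimension, for an arbitrary initial law and a smooth positive target. The flow has global weak solutions. Along each of them, and along the implicit iteration, the duality gap is $O(1/s)$ and the relative entropy of the terminal law is $O(1/s^2)$. Convergence is exponential if the initial state is deterministic, if the horizon exceeds a dimensional constant, or if there is no point at which it is optimal not to move.

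Exponential convergence does not hold uniformly beyond these cases. For short horizons we construct smooth positive marginals for which the system has no classical solution and the worst-case rate is $1/s$, up to logarithms. The main ingredient of the positive results is a quadratic growth inequality for the dual functional, which requires no smoothness of the optimal potential.
\end{abstract}
\keywords{Martingale optimal transport, Specific entropy, Sinkhorn flow, Exponential convergence.}

\section{Introduction}

Entropic optimal transport owes much of its success to Sinkhorn's algorithm, which repeatedly corrects a dual potential by the logarithm of the ratio between the current marginal and the prescribed one. The algorithm converges from any initialization, and it does so exponentially fast under broad conditions; see for instance \cite{PC,CCGT}.

In continuous-time martingale transport \cite{TT,HT} the control is the volatility. Relative entropy is then infinite, and it is replaced by a specific entropy in the sense of Gantert \cite{Gantert}. Buet-Golfouse, Despr\'es, Ren and Zhang \cite{BDRZ} derived a family of such entropies from Poisson approximations and singled out a trace-normalized cost $\ell$, which in dimension one is the reciprocal specific entropy of \cite{BZ}. Their SEMOT problem is
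\[
\inf\Big\{\E\int_0^T\ell(\Sigma_t)\,dt:\ X\text{ is a martingale},\ d\langle X\rangle_t=\Sigma_t\,dt,\ X_0\sim\mu_0,\ X_T\sim\mu_1\Big\}.
\]
They proved strong duality and proposed the following analogue of Sinkhorn's algorithm. Given a terminal potential $\psi$, one solves the Hamilton--Jacobi--Bellman (HJB) equation backward and the Fokker--Planck equation forward. This produces a terminal density $p^\psi$, and the potential is moved along
\begin{equation}\label{eq:flow}
\partial_s\psi_s=\log\frac{p^{\psi_s}}{\mu_1}.
\end{equation}
A formal computation in \cite[Section 4.4]{BDRZ} shows that the dual functional increases along \eqref{eq:flow}, and the experiments carried out there on the torus suggest an exponential rate.

The objective of this paper is to decide whether \eqref{eq:flow} converges, and how fast. The difficulty is that $\psi\mapsto p^\psi$ is a nonlocal, fully nonlinear operator of order two. The optimal volatility has no a priori bound from above or from below, and we shall see that it can vanish even for smooth positive marginals.

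Existing convergence results concern other problems or are conditional. For martingale couplings at two dates, exponential convergence of Sinkhorn-type methods is proved in \cite{CCRW,KRW,BLS}. Time-discretized specific entropy is treated in \cite{BCHLV}, and a gradient flow for the Bass functional in \cite{BPS}. Local strong concavity of the dual problem is obtained in \cite{CCLR} for finitely many price constraints and uniformly elliptic controls. The closest work is \cite{BDKR}, which replaces \eqref{eq:flow} by a Newton-type mirror flow on the torus. Its geometric convergence theorem assumes that smooth iterates and a smooth optimal potential exist. Its analysis of the linearized scheme assumes a uniformly elliptic Hamiltonian, which SEMOT does not have.

Our contribution is threefold. We work in the setting of the experiments in \cite{BDRZ}, namely on the torus with Brownian reference, and in every dimension. First, we prove that the dual functional decreases quadratically away from its maximizer when $\mu_0$ is a Dirac mass, when $T$ exceeds a dimensional constant, or when there is no \emph{frozen point}, that is, no point at which it is optimal never to move. Second, we construct global weak solutions of \eqref{eq:flow} and show that all of them converge. The duality gap is always $O(1/s)$, and it decays exponentially in the three cases above. Finally, we show that frozen points occur for smooth positive marginals and that the rate $1/s$ is then optimal in the worst case, up to logarithms. In particular, the smooth optimal potential postulated in \cite{BDKR} need not exist for SEMOT.

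Several ideas come from elsewhere. Passing from quadratic growth to an exponential rate is the Polyak--\L ojasiewicz method \cite{Polyak}. The growth inequality plays the role of the strong concavity estimate of Delalande and M\'erigot \cite{DM} in classical transport, although the proof is different. Monotonicity of the marginal entropy is familiar from the mirror descent view of Sinkhorn's algorithm \cite{Leger,KHK}. Our pointwise estimates adapt computations of Pogorelov \cite{Pog}, Yau \cite{Yau}, and Aronson and B\'enilan \cite{AB}.

Section 2 introduces the problem and the notion of solution. Section 3 states the main results, which are proved in Section 4. Two auxiliary lemmas are proved in the appendices.

\section{Preliminaries}

\paragraph{Notation}
Fix $d\ge1$, $T>0$ and a probability measure $\mu_0$ on $\T^d=\R^d/\Z^d$. Functions on $\T^d$ are identified with periodic functions on $\R^d$, and absolutely continuous measures with their densities. We write $\KL$ for relative entropy, $\mathsf W_1$ for the Wasserstein distance on $\T^d$, $S:S'=\tr(SS')$, and $|\cdot|$ for the Euclidean or Frobenius norm. Throughout, $\mu_1$ is a smooth probability density with
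\[
\Lambda^{-1}\le\mu_1\le\Lambda .
\]
Unless stated otherwise, $C$ and $c$ are positive constants depending only on $d$, $T$ and $\Lambda$.

For a positive definite matrix $\Sigma=\lambda A$, with $\lambda=\tr\Sigma/d$, the cost of \cite{BDRZ} with Brownian reference is
\[
\ell(\Sigma)=\lambda\log\lambda-\lambda+1-\frac\lambda2\log\det A .
\]
One sets $\ell(0)=1$, and $\ell=+\infty$ at the other singular matrices. Note that $\ell\ge\lambda\log\lambda-\lambda+1\ge(\lambda-2)_+$. We consider continuous $\R^d$-valued martingales $X$ with $d\langle X\rangle_t=\Sigma_t\,dt$, defined on arbitrary filtered spaces. The laws of $X_t$, and conditioning on $X_t$, are understood modulo $\Z^d$. Set
\[
J(X):=\E\int_0^T\ell(\Sigma_t)\,dt,\qquad V(\nu):=\inf\{J(X):X_0\sim\mu_0,\ X_T\sim\nu\}.
\]
Let $c_t>0$ be adapted with $\int_0^Tc_t\,dt\le T$. If we run $X$ in the new time $\int_0^tc$ and then stop it, we obtain a martingale with the same endpoints and with cost
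\begin{equation}\label{eq:clock}
\E\int_0^T\big(\ell(\Sigma_t)-\lambda_t\log c_t\big)\,dt .
\end{equation}
The next lemma is proved in Appendix \ref{app:V}.

\begin{lemma}\label{lem:V}
The function $V$ is convex and $0\le V\le\bar V$, where $\bar V$ depends only on $d$ and $\min(T,2)$. Moreover, $|V(\nu)-V(\nu')|\le C\omega(\mathsf W_1(\nu,\nu'))$, where $\omega(x):=x\log(e+1/x)$.
\end{lemma}

A \emph{potential} is a function $\psi\in L^1(\T^d)$ that is bounded below. Define the control value, the dual functional and the duality gap by
\[
\cA(\psi):=\inf_{\nu\text{ density}}\Big\{V(\nu)+\int\psi\,d\nu\Big\},\qquad
\cD(\psi):=\cA(\psi)-\int\psi\,d\mu_1,\qquad \cG(\psi):=V(\mu_1)-\cD(\psi)\ge0 .
\]
A density attaining the infimum is a \emph{response} to $\psi$, and $\psi$ is a \emph{maximizer} if $\cG(\psi)=0$. By Lemma \ref{lem:V}, truncation and mollification, the infimum may be restricted to smooth densities. Hence $\cA$ is upper semicontinuous in $L^1$. For continuous $\psi$ the infimum may also be extended to all probability measures. Clearly
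\begin{equation}\label{eq:inf}
\cA(\psi)\le\essinf\psi+\bar V,\qquad \int(\psi-\essinf\psi)\,d\mu_1\le\bar V+\cG(\psi).
\end{equation}

We next recall the Hamiltonian from \cite[Section 4.1]{BDRZ}. For a symmetric matrix $\Gamma$, let $\alpha$ be the unique number such that $g:=\Gamma+\alpha I_d\succ0$ and $\tr g^{-1}=d$. Define the following functions of $\Gamma$:
\[
A:=g^{-1},\qquad 2\log\lambda:=d(\alpha-1)-\log\det g,\qquad \Sigma:=\lambda A,\qquad N:=1+|\Gamma| .
\]
For any $\Sigma'=\lambda'A'$ with $\tr A'=d$, substitution gives
\begin{equation}\label{eq:B}
\begin{gathered}
\ell(\Sigma')+\tfrac12\Gamma:\Sigma'=1-\lambda+B(\Sigma'|\Sigma),\\
B(\Sigma'|\Sigma):=\lambda'\log\frac{\lambda'}\lambda-\lambda'+\lambda+\frac{\lambda'}2\big[\tr(gA')-d-\log\det(gA')\big]\ge0 .
\end{gathered}
\end{equation}
Thus the Hamiltonian is $1-\lambda(\Gamma)$, the function $\lambda$ is convex, and $D\lambda=-\Sigma/2$. Similarly, $-2\log\lambda$ is the minimum of $\Gamma:A'-\log\det A'$ under $\tr A'=d$. If $\gamma_{\min}$ is the least eigenvalue of $\Gamma$, we have $-\gamma_{\min}<\alpha\le1-\gamma_{\min}$. Together with $\det g\le(\alpha+\tr\Gamma/d)^d$, this yields
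\begin{gather}
d\gamma_{\min}\le-2\log\lambda\le\tr\Gamma,\qquad \tfrac2d\log\lambda\le\alpha\le C(1+\log_+\lambda+\log_+\tr\Gamma),\label{eq:alg1}\\
|g|+|\log\lambda|\le CN,\qquad N\le C(1+\tr\Gamma+3\log_+\lambda),\label{eq:alg2}
\end{gather}
where $\log_+x:=\log\max(x,1)$.

Call $\psi$ \emph{regular} if $\psi\in C^6(\T^d)$. After subtracting $T-t$ from the value function, the HJB equation becomes
\begin{equation}\label{eq:HJB}
\partial_tu=\lambda(D^2u),\qquad u(T,\cdot)=\psi .
\end{equation}
We evaluate $\alpha,g,A,\lambda,\Sigma,N$ at $\Gamma=D^2u(t,x)$, and we set $\cL:=\frac2\lambda\partial_t+A:D^2$ and $|\xi|_A^2:=\xi\cdot A\xi$. Let $e$ be a constant direction in space or in time. Differentiating \eqref{eq:HJB}, and using $\partial_eA=-A(\partial_eg)A$ and $\tr\partial_eA=0$, we find
\begin{equation}\label{eq:Q}
\cL u_e=0,\qquad \cL u_{ee}=Q_e:=2(\partial_e\log\lambda)^2+\tr(A\,\partial_eg\,A\,\partial_eg),\qquad (\partial_e\alpha)^2\le CQ_e .
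\end{equation}
The last bound follows from $d\,\partial_e\alpha=2\partial_e\log\lambda+A:\partial_eg$. By the maximum principle, $|\nabla u|\le\Lip\psi$, and $\lambda$ and $D^2u$ are bounded above in terms of $\|\psi\|_{C^2}$. By \eqref{eq:alg2}, $D^2u$ is then bounded. The Evans--Krylov and Schauder theories \cite{Lieberman} therefore give a unique classical solution, smooth for $t<T$, whose derivatives of parabolic order at most five are continuous up to $t=T$.

Let $X$ be the diffusion $dX_t=\sigma(t,X_t)\,dW_t$ with $\sigma=\Sigma^{1/2}$ and $X_0\sim\mu_0$, and let $p^\psi$ be its terminal density. For every martingale $Y$ of finite cost with $Y_0\sim\mu_0$, It\^o's formula and \eqref{eq:B} give
\begin{equation}\label{eq:verif}
J(Y)+\E\psi(Y_T)=T+\int u(0,\cdot)\,d\mu_0+\E\int_0^TB\big(\Sigma^Y_t\,|\,\Sigma(t,Y_t)\big)\,dt .
\end{equation}
Hence $X$ is optimal and $J(X)=V(p^\psi)$. Along a minimizing sequence, $\Sigma_t^Y-\Sigma(t,Y_t)\to0$ in $L^1$. Testing with solutions of the backward Kolmogorov equation shows that the terminal laws converge to $p^\psi$. So $p^\psi$ is the only optimal terminal law, and the functional $\cA$, which is Lipschitz on $C(\T^d)$, has G\^ateaux derivative $p^\psi$ at $\psi$. Since $\cL\lambda=0$, the process $\lambda(t,X_t)$ is a martingale, and
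\begin{equation}\label{eq:Elambda}
\E\lambda(t,X_t)\le2+\bar V/T .
\end{equation}

For continuous $\psi$, define $u^\psi$ by uniform approximation and the comparison principle. Then $u^\psi(0,\cdot)\le\psi$. We call $x$ a \emph{frozen point} of $\psi$ if $u^\psi(0,x)=\psi(x)$. This means that staying at $x$ during $[0,T]$ is optimal. A regular potential has no frozen point.

\begin{definition}\label{def:traj}
Let $\psi_0$ be regular. A \emph{Sinkhorn trajectory} is a family $(\psi_s,p_s)_{s\in\cS}$, where $\psi_s$ is a potential and $p_s$ is a response to $\psi_s$, of one of the following two kinds.
\begin{enumerate}
\item[{\rm (i)}] \emph{Implicit iteration with step $\eta\in(0,1]$.} Here $\cS=\eta\mathbb N$ and $\psi_{s+\eta}=\psi_s+\eta\log(p_{s+\eta}/\mu_1)$.
\item[{\rm (ii)}] \emph{Weak solution of \eqref{eq:flow}.} Here $\cS\ni0$ has full measure in $[0,\infty)$, $\log p\in L^1_{\rm loc}([0,\infty)\times\T^d)$, and for $s<s'$ in $\cS$,
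\begin{equation}\label{eq:weak}
\psi_s=\psi_0+\int_0^s\log\frac{p_r}{\mu_1}\,dr-\Theta_s,\qquad \cA(\psi_{s'})-\cA(\psi_s)\ge\int_s^{s'}\KL(p_r|\mu_1)\,dr,
\end{equation}
where, for a.e.\ $x$, the function $s\mapsto\Theta_s(x)$ is nondecreasing and has derivative zero a.e.
\end{enumerate}
\end{definition}

A weak solution satisfies \eqref{eq:flow} almost everywhere. The singular part $\Theta$ allows for the velocity $\log0=-\infty$. A classical solution is a weak solution with $\Theta=0$, and the estimates below apply to it for as long as it exists.

\section{Main Results}

We first describe the dual functional near its maximum. We then deduce the convergence of the Sinkhorn flow, and we finally show that the general rate is optimal.

\subsection{Quadratic growth of the duality gap}

\begin{assumption}\label{ass:main}
One of the following holds.
\begin{enumerate}
\item[{\rm (i)}] The law $\mu_0$ is a Dirac mass.
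\item[{\rm (ii)}] $T\ge T_d:=2+\bar V_d$, where $\bar V_d$ is the constant of Lemma \ref{lem:V} for horizons at least $2$.
\item[{\rm (iii)}] No Lipschitz maximizer has a frozen point.
\end{enumerate}
\end{assumption}

In case (iii) the constants below may also depend on $\mu_0$ and $\mu_1$.

\begin{theorem}[Quadratic growth]\label{thm:growth}
There is a maximizer $\psi^*$ with $\Lip\psi^*\le C$. Under Assumption \ref{ass:main}, for every potential $\psi$ there is $a\in\R$ such that
\begin{equation}\label{eq:growth}
\int_{\T^d}\min\big\{|\psi-\psi^*-a|^2,\ |\psi-\psi^*-a|\big\}\,dx\le C\,\cG(\psi).
\end{equation}
In particular, the maximizer is then unique up to an additive constant.
\end{theorem}

\begin{remark}
Case (i) is the usual situation in calibration, where the spot price is known. Case (iii) holds whenever a regular maximizer exists. Indeed, the proof then applies with a constant sequence in Proposition \ref{prop:approx}, and it shows that this maximizer is unique.
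\end{remark}

The proof perturbs the optimal martingale $X$ into $X\pm F$, where $F_t=\E[f(X_T)|\F_t]$. The second-order cost is $\E\int N\,d\langle F\rangle$, and $N$ may be unbounded. However, $N$ is large only where the remaining variance of $X$ is small. For $f$ varying at scale $r$, this limits the loss to a factor $r^{\gamma-2}$ with $\gamma>0$. Since the perturbation tests the gradient of $\psi-\psi^*$, we gain a factor $r^2$, and the scales can be summed.

\subsection{Convergence of the Sinkhorn flow}

\begin{theorem}[Global convergence]\label{thm:conv}
Let $\psi_0$ be regular.
\begin{enumerate}
\item[{\rm (i)}] For every $\eta\in(0,1]$ the implicit iteration exists and is unique. Along a sequence $\eta\to0$ it converges in $L^1_{\rm loc}([0,\infty)\times\T^d)$ to a weak solution of \eqref{eq:flow}.
\item[{\rm (ii)}] Every Sinkhorn trajectory satisfies
\[
\cG(\psi_s)\le\frac{C_0}{1+s},\qquad \KL(p_s|\mu_1)\le\frac{C_0}{s^2}.
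\]
\item[{\rm (iii)}] Under Assumption \ref{ass:main}, every Sinkhorn trajectory satisfies $\cG(\psi_s)\le e^{-cs}\cG(\psi_0)$, and for some $a\in\R$,
\[
\KL(p_s|\mu_1)+\|\psi_s-\psi^*-a\|_{L^1}\le C_0e^{-cs},\qquad s\ge1 .
\]
\end{enumerate}
The constants do not depend on $\eta$. The rate $c$ does not depend on $\psi_0$, and $C_0$ depends on $\psi_0$ only through an upper bound on $\cG(\psi_0)$. For weak solutions, the entropy bounds hold for a.e.\ $s$.
\end{theorem}

\begin{remark}
The implicit form of the iteration matters. Take $\mu_0=\mu_1=1$, so that $\psi^*=0$. Linearizing the HJB--Fokker--Planck system shows that the explicit update $\psi+\eta\log(p^\psi/\mu_1)$ multiplies the mode $e^{i\xi\cdot x}$ by
\[
1-\eta\Big(\frac34-\frac1{2d}\Big)|\xi|^2\big(1-e^{-T|\xi|^2}\big).
\]
In continuous space it is therefore linearly unstable for every $\eta>0$. This is consistent with the small steps and the smoothing used in \cite{BDRZ}. We do not know whether weak solutions are unique, or whether $\Theta$ always vanishes. The theorem covers all weak solutions.
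\end{remark}

\subsection{Optimality of the general rate}

\begin{theorem}[Slow convergence]\label{thm:slow}
Let $d\ge1$, let $\mu_0$ be the Lebesgue measure, and let $T$ be sufficiently small. There is a smooth positive density $\mu_1$ with the following properties.
\begin{enumerate}
\item[{\rm (i)}] No maximizer is of class $C^2$.
\item[{\rm (ii)}] There are smooth potentials $\psi_0^n$, bounded in $C^1$, such that any Sinkhorn trajectories started from them satisfy, at some times $s_n\to\infty$,
\[
\cG(\psi^n_{s_n})\ge s_n^{-1}(\log s_n)^{-4d-12}.
\]
\end{enumerate}
\end{theorem}

Thus Assumption \ref{ass:main} cannot be removed, and the exponent in the bound on $\cG$ in Theorem \ref{thm:conv} (ii) cannot be improved. The lower bound is a worst-case statement: the marginals are fixed, while the initial potential varies in a bounded set.

\section{Proofs of Main Results}

\subsection{Proof of Theorem \ref{thm:growth}}

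Let $\cK_M$ be the set of distributions $\psi$ on $\T^d$ such that $D^2\psi\succeq-mI_d$ for some function $m\ge0$ with $\|m\|_{L^{2d}}\le M$. The following lemma is proved in Appendix \ref{app:K}.

\begin{lemma}\label{lem:K}
Every $\psi\in\cK_M$ is a Lipschitz function with $\Lip\psi\le CM$. For every ball $B_r$ and $0<a\le r\le1$,
\[
|D^2\psi|(B_r)\le CMr^{d-1},\qquad \int_{B_r}\sup_{|y|\le a}|\psi(x+y)-\psi(x)-y\cdot\nabla\psi(x)|\,dx\le CMa^2r^{d-1}.
\]
\end{lemma}

The maximizer need not be regular, so we work with an approximating sequence.

\begin{proposition}\label{prop:approx}
There are a maximizer $\psi^*\in\cK_C$ and regular potentials $\psi_n$ converging uniformly to $\psi^*$ such that $\Lip\psi_n\le C$, $p_n:=p^{\psi_n}$ converges weakly to $\mu_1$, and for every ball of radius $\rho\le1$,
\begin{equation}\label{eq:morrey}
\limsup_{n\to\infty}\int_{B_\rho}(1+|D^2\psi_n|)\,dp_n\le C\rho^{d-1}.
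\end{equation}
\end{proposition}

\begin{proof}
Let $L\in[1,\infty]$. Assume that $L=\infty$, or that some maximizer has Lipschitz constant at most $L/2$. Let $\|\cdot\|$ be the norm of $H^{d+6}(\T^d)\subset C^6$, and set $\cD_n:=\cD-\|\cdot\|^2/n$. Let $\psi_n$ and $\bar\psi_n$ maximize the concave functional $\cD_n$ on $\{\Lip\le L\}$ and $\{\Lip\le L/2\}$, respectively. Then $\cD_n(\bar\psi_n)\to V(\mu_1)$. This follows from mollification when $L<\infty$, and from Lemma \ref{lem:V} and the Fenchel--Moreau theorem when $L=\infty$. Consequently
\begin{equation}\label{eq:pen}
\cG(\psi_n)+\|\psi_n\|^2/n\to0,\qquad \cD_n(\psi_n)-\cD_n(\bar\psi_n)\to0 .
\end{equation}

\emph{Step 1.} Let $f$ be smooth, and let $S$ be a smooth matrix field that is either positive definite or identically zero. Solve $\partial_\theta\psi^\theta=S:D^2\psi^\theta+f$ with $\psi^0=\psi_n$. The standard gradient and energy estimates give, for $\theta\le1$,
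\[
\Lip\psi^\theta\le L+C'\theta,\qquad \|\psi^\theta\|^2\le\|\psi_n\|^2+C'\theta(1+\|\psi_n\|^2),
\]
with $C'$ independent of $n$. Put $K=2C'/L$, so that $K=0$ if $L=\infty$. For small $\theta$, the function $(1-K\theta)\psi^\theta+K\theta\bar\psi_n$ has Lipschitz constant at most $L$. Hence $\cD_n(\psi_n)\ge(1-K\theta)\cD_n(\psi^\theta)+K\theta\cD_n(\bar\psi_n)$. Expanding at $\theta=0$ and using \eqref{eq:pen}, we get
\[
\limsup_n\int(S:D^2\psi_n+f)\,d(p_n-\mu_1)\le0 .
\]
The choice $S=0$ shows that $p_n\to\mu_1$ weakly. We now subtract $\min\psi_n$ from $\psi_n$. By \eqref{eq:inf}, a subsequence converges weakly to a measure $\psi^*$, and the convergence is uniform if $L<\infty$. Thus
\begin{equation}\label{eq:var}
\limsup_n\int S:D^2\psi_n\,dp_n\le\langle D^2\psi^*,S\mu_1\rangle .
\end{equation}

\emph{Step 2.} Evaluate $\lambda,\alpha,N$ at $D^2\psi_n$. By \eqref{eq:Elambda}, $\log_+\lambda$ is bounded in $L^{2d}(p_n)$. By \eqref{eq:alg2} and \eqref{eq:var},
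\[
\bar N:=\limsup_n\int N\,dp_n\le C+C\langle\Delta\psi^*,\mu_1\rangle<\infty .
\]
By \eqref{eq:alg1} and Jensen's inequality, $\limsup_n\|\alpha_+\|_{L^{2d}(p_n)}\le C\log(2+\bar N)$. Along a subsequence, $\alpha_+p_n$ therefore converges weakly to $m\mu_1$ with $\|m\|_{L^{2d}}\le C\log(2+\bar N)$. Since $D^2\psi_n\succeq-\alpha_+I_d$, inequality \eqref{eq:var} gives $D^2\psi^*\succeq-mI_d$. Lemma \ref{lem:K} now yields $\bar N\le C\log(2+\bar N)$. Hence $\bar N\le C$ and $\psi^*\in\cK_C$, with $C$ independent of $L$.

To prove \eqref{eq:morrey}, take a cutoff $\zeta$ for $B_\rho$ and apply \eqref{eq:alg2} and \eqref{eq:var} with $S=(\zeta+\varepsilon)I_d$, then let $\varepsilon\downarrow0$. The Laplacian contributes $C\rho^{d-1}$ by Lemma \ref{lem:K}. The term $1+3\log_+\lambda$ contributes $C\rho^{d-1/2}$ by H\"older's inequality.

Finally, for every smooth density $\nu$ we have $V(\nu)+\int\psi_n\,d(\nu-\mu_1)\ge\cD(\psi_n)\to V(\mu_1)$, so $\psi^*$ is a maximizer. Applying the argument with $L=\infty$ gives a maximizer with Lipschitz constant at most $C$. Applying it again with $L=2C+1$ proves the proposition.
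\end{proof}

In the next three lemmas, $\psi$ is regular with $\Lip\psi\le L$, where $L\ge1$, and $X$ is its optimal diffusion. Constants may depend on $L$, and $N_t$ stands for $N(t,X_t)$. Set $w:=(T-t)\lambda$. Since $\lambda(t,X_t)$ is a martingale,
\begin{equation}\label{eq:w}
\E\big[|X_T-X_t|^2\,\big|\,X_t=x\big]=d\cdot w(t,x).
\end{equation}
Moreover, $u(t,x)=\E[\psi(X_T)+\int_t^T(\ell-1)\,|\,X_t=x]$. By Jensen's inequality,
\begin{equation}\label{eq:value}
0\le\psi(x)-u(t,x)\le L\sqrt{d\cdot w}-w(\log\lambda-1).
\end{equation}
Thus $\log\lambda\le1+L\sqrt{d/w}$. Combined with $w\le T\lambda$, this gives
\begin{equation}\label{eq:wbound}
w\le C,\qquad|\log\lambda|\le Cw^{-1/2}.
\end{equation}

\begin{lemma}[Hessian and remaining variance]\label{lem:pog}
The function $w$ is nonincreasing in $t$. For every $\beta\in(1,3/2)$, we have $w^\beta N\le C_\beta$.
\end{lemma}

\begin{proof}
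Let $\tau=T-t$. By \eqref{eq:Q} in the time direction,
\[
\cL(\tau\,\partial_tw)=\cL(\tau^2\partial_t\lambda-\tau\lambda)\ge2(\tau\,\partial_t\log\lambda-1)^2\ge0 .
\]
As $\tau\,\partial_tw$ vanishes at $t=T$, it is nonpositive.

Let $k\in(0,1)$ be fixed below. Maximize
\[
\Phi=\log u_{ee}+\beta\log w+k|\nabla u|^2
\]
over $(t,x)$ and unit vectors $e$ with $u_{ee}>0$. If there are none, then $N=1$. Otherwise the maximum is attained at some $t<T$. Choose coordinates in which $e=e_1$ and $D^2u$ is diagonal at that point. Write $v=u_{11}$, $A_j=A_{jj}$, $\xi_j=u_{11j}/v$ and $l_j=\partial_j\log\lambda$. By \eqref{eq:alg2} and \eqref{eq:wbound}, it suffices to bound $w^\beta v$ at this point. Since $w\le C$, we may assume that $wv\ge1$ and that $v$ is large.

By \eqref{eq:alg1} and \eqref{eq:wbound}, $|\alpha|\le C\sqrt v$. Hence $vA_1=1+O(v^{-1/2})$. From \eqref{eq:Q},
\[
Q_1\ge2l_1^2+A_1^2(u_{111}+\partial_1\alpha)^2+2A_1\sum_{j>1}A_ju_{11j}^2,\qquad A_1|\partial_1\alpha|\le C\sqrt{Q_1}/v .
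\]
Therefore, given $\varepsilon>0$, for $v$ large enough,
\[
Q_1/v\ge(1-\varepsilon)\Big(2A_1l_1^2+A_1\xi_1^2+2\sum_{j>1}A_j\xi_j^2\Big).
\]
We also have $\cL\log w=-2/w-\sum_jA_jl_j^2$ and $\cL|\nabla u|^2=2\sum_jA_ju_{jj}^2$. At the maximum point, $\cL\Phi\le0$, and so
\[
\frac{2\beta}w\ge A_1\big[(2-2\varepsilon-\beta)l_1^2-\varepsilon\xi_1^2\big]+\sum_{j>1}A_j\big[(1-2\varepsilon)\xi_j^2-\beta l_j^2\big]+2k\sum_jA_ju_{jj}^2 .
\]
Fix $\varepsilon=\varepsilon(\beta)$ so small that each bracket is positive definite on the line $\xi_j+\beta l_j=0$. Each bracket is then at least $-C_\beta(\xi_j+\beta l_j)^2$. The condition $\nabla\Phi=0$ reads $\xi_j+\beta l_j=-2ku_ju_{jj}$. If we choose $k\le1/(4C_\beta L^2)$, we obtain $kA_1v^2\le2\beta/w$. This bounds $wv$, and hence $w^\beta v$.
\end{proof}

\begin{lemma}[Local maximal inequality]\label{lem:max}
For concentric balls $B_\rho\subset B_{2\rho}$ with $\rho\le1/8$,
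\[
\E\sup_{t\le T}\big(N_t\mathbf 1_{\{X_t\in B_\rho\}}-C\rho^{-2}\big)_+\le C\int_{B_{2\rho}}(1+|D^2\psi|)\,dp^\psi+Ce^{-1/\rho^2}.
\]
\end{lemma}

\begin{proof}
Let $v=\Delta u$, $Q=\cL v=\sum_iQ_i$ and $P=\tr(\Gamma A\Gamma)$. In coordinates that diagonalize $\Gamma$, we have $\partial_jv=\sum_i\partial_ig_{ij}-\partial_j\alpha$. By the Cauchy--Schwarz inequality and \eqref{eq:Q},
\[
|\nabla v|_A\le\big(\sqrt{\tr g}+C\big)\sqrt Q,\qquad P\ge v^2/\tr g .
\]
Recall that $\tr g=v+d\alpha$. By \eqref{eq:alg1}, if $v/(1+\log_+\lambda)$ is large enough, then $|\nabla v|_A^2\le\frac87vQ$ and $P\ge v/2$. At such points $\cL\log v\ge-\frac18|\nabla\log v|_A^2$.

Let $0\le\zeta\le1$ be smooth, equal to $1$ on $B_\rho$ and supported in $B_{2\rho}$, with $|\nabla\zeta|^2+|D^2\zeta|\le C\rho^{-2}$. Put
\[
Y:=\zeta\sqrt{v_+}\,\exp\big(|\nabla u|^2/(2L^2)\big),\qquad \Phi:=2\log Y .
\]
We have $\cL|\nabla u|^2=2P$ and $|\nabla\log v|_A^2\le3|\nabla\Phi|_A^2+C(\rho\zeta)^{-2}+12P/L^2$. At the points above, if $\zeta>0$, it follows that
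\[
\frac{2\cL Y}Y=\cL\Phi+\frac12|\nabla\Phi|_A^2\ge\frac P{2L^2}-\frac C{\rho^2\zeta^2}\ge\frac v{4L^2}-\frac C{\rho^2\zeta^2}.
\]
Hence there is a constant $K$ such that $\cL Y\ge0$ wherever $Y^2\ge K\max(\rho^{-2},\log\lambda)$.

Define the nondecreasing process $a_t\ge0$ by $a_t^2=K\max(\rho^{-2},\sup_{r\le t}\log\lambda(r,X_r))$. By Tanaka's formula,
\[
U_t:=\max\big(Y(t,X_t),a_t\big)-\sqrt K/\rho
\]
is a nonnegative submartingale. The maximal inequality and \eqref{eq:Elambda} give $\E[a_T^2-K\rho^{-2}]\le Ce^{-1/\rho^2}$. By Doob's inequality,
\[
\E\sup_tU_t^2\le C\,\E Y(T,X_T)^2+Ce^{-1/\rho^2}.
\]
Finally, \eqref{eq:alg2} shows that $N_t\le C\rho^{-2}+CU_t^2$ when $X_t\in B_\rho$.
\end{proof}

The next lemma bounds the cost of a perturbation. The random amplitude, the small noise and the time change in its proof remove the logarithmic singularities of $\ell$.

\begin{lemma}[Cost of a perturbation]\label{lem:pert}
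Let $F_t=\int_0^tZ_r\,dW_r$ be an $\R^d$-valued martingale in the filtration of $X$, with $|F|\le b$, and let $0<\kappa\le\min(b,1/2)$. Let $\theta$ be uniform on $[0,1]$ and independent of $X$. There is a random vector $\Xi\in[-1,1]^d$ with $\E[\Xi|X,\theta]=0$ such that the laws $\nu_\pm$ of $X_T\pm\theta F_T+\kappa\Xi$ satisfy
\[
V(\nu_+)+V(\nu_-)\le2J(X)+C\,\E\int_0^TN_t|Z_t|^2dt+C\kappa^2+C\log(2b/\kappa)\,\E|F_T|^2 .
\]
\end{lemma}

\begin{proof}
Let $S_t=b^{-2}\int_0^t|Z_r|^2dr$, and let $\widetilde W$ be a Brownian motion independent of $(X,\theta)$. Solve
\[
dM^i=q_i\,b^{-1}|Z|\,d\widetilde W^i,\qquad q_i=M^i(1-M^i),\qquad M^i_0=1/2,
\]
and set $\Xi=M_T-M_0$. By It\^o's formula, $\E[\log(1/q_i(t))\,|\,X,\theta]\le\log4+S_t/2$. The martingales $X\pm\theta F+\kappa(M-M_0)$ start from $X_0$ and have covariances
\[
\Sigma^\pm=(\sigma\pm\theta Z)(\sigma\pm\theta Z)^\top+(\kappa/b)^2|Z|^2\operatorname{diag}(q_i^2).
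\]
Apply \eqref{eq:clock} with $c_t=1-\kappa^2+\kappa^2Te^{-S_t}\dot S_t$. By \eqref{eq:B}, $\ell(\Sigma^\pm)=\ell(\Sigma)-\frac12\Gamma:(\Sigma^\pm-\Sigma)+B(\Sigma^\pm|\Sigma)$, and $|\Sigma^++\Sigma^--2\Sigma|\le C|Z|^2$. It therefore remains to bound, for each sign, the expected time integral of
\[
\Psi:=B(\Sigma'|\Sigma)-\lambda'\log c_t,\qquad \Sigma'=\lambda'A':=\Sigma^\pm .
\]
Note that $\lambda'\le2\lambda+C|Z|^2$ and $-\log c_t\le2\kappa^2$. Let $x=N|Z|^2/\lambda$, and let $x_0$ be a small dimensional constant.

\emph{Case 1: $x\le x_0$.} Since $\Sigma^{-1}=g/\lambda$ and $|g|\le CN$, the eigenvalues of $\Sigma^{-1}\Sigma'$ are $1+O(\sqrt x)$. The same holds for $\lambda'/\lambda$. Thus $B\le C\lambda x$ and $\Psi\le CN|Z|^2+C\kappa^2\lambda$.

In the remaining cases $\lambda\le CN|Z|^2$ and $g:\Sigma'\le2d\lambda+CN|Z|^2$, so that
\[
\Psi\le CN|Z|^2+\lambda'\log\frac{\lambda'}{c_t\lambda}+\frac{\lambda'}2\log\frac{\det A}{\det A'} .
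\]

\emph{Case 2: $x>x_0$ and $|Z|^2\le\lambda$.} Then $\lambda'\le C\lambda$ and $\det A/\det A'\le C|\det(I_d\pm\theta\sigma^{-1}Z)|^{-2}$. The integral $\int_0^1\log_+|1+\theta z|^{-1}d\theta$ is bounded uniformly in $z\in\mathbb C$. Hence the average of $\Psi$ over $\theta$ is at most $CN|Z|^2$.

\emph{Case 3: $x>x_0$ and $|Z|^2>\lambda$.} Then $\lambda'\le C|Z|^2$, $\lambda'/c_t\le C(b/\kappa)^2e^{S_t}$ and $A'\succeq c(\kappa/b)^2\operatorname{diag}(q_i^2)$. Since $\det A\le1$ and $|\log\lambda|\le CN$,
\[
\E[\Psi|X,\theta]\le C|Z|^2\big(N+\log(2b/\kappa)+S_t\big).
\]

By the Burkholder--Davis--Gundy inequality, $\E\int_0^T|Z_t|^2S_t\,dt=\frac{b^2}2\E S_T^2\le Cb^{-2}\E|F_T|^4\le C\E|F_T|^2$. Together with \eqref{eq:Elambda}, this proves the lemma.
\end{proof}

We now choose the perturbations. Let $r\le1/2$ be dyadic, and let $(z_j)$ be a translate of the grid $r\Z^d/\Z^d$. Put $\chi(x)=\prod_i(1-|x_i|)_+$, and let $\chi_j$ be the periodization of $\chi((\cdot-z_j)/r)$. Then $\sum_j\chi_j=1$ and $\int\chi_j=r^d$. For vectors $a_j\in\R^d$, set
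\begin{equation}\label{eq:f}
\varphi_j:=\frac{\chi_j}{\Lambda\mu_1},\qquad f:=\sum_ja_j\varphi_j,\qquad \kappa^2:=r^d\sum_j|a_j|^2,\qquad\gamma:=\frac1{d+1}.
\end{equation}
From now on, $X$, $N$ and $w$ refer to the potential $\psi_n$ of Proposition \ref{prop:approx}, and we omit the index $n$.

\begin{proposition}[Weighted energy estimate]\label{prop:key}
The martingale $f_t:=\E[f(X_T)|\F_t]$ satisfies
\[
\limsup_{n\to\infty}\E\int_0^TN_t\,d\tr\langle f\rangle_t\le Cr^{\gamma-2}\kappa^2 .
\]
\end{proposition}

\begin{proof}
Let $M^j_t=\E[\varphi_j(X_T)|\F_t]$, which lies in $(0,1]$ for $t<T$, and let $I^j_t=\int_0^t d\langle M^j\rangle/M^j$. It\^o's formula for $M\log M$ gives, for every stopping time $\tau$,
\[
\E[I^j_T-I^j_\tau|\F_\tau]\le-2M^j_\tau\log M^j_\tau\le1 .
\]
Since $\E M_0^j\to r^d/\Lambda$, Jensen's inequality yields $\limsup_n\E I_T^j\le Cr^d\log(2/r)$. For a progressively measurable $U\ge0$, take $\tau=\inf\{t:U_t>y\}$ and integrate in $y$. This gives Garsia's inequality \cite{Garsia}:
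\begin{equation}\label{eq:garsia}
\E\int_0^TU_t\,dI^j_t\le\E\sup_tU_t .
\end{equation}

Define $\beta$ by $1-1/\beta=\gamma/(2d)$. Let $D^j_t$ be the distance from $X_t$ to $\supp\chi_j$, and put $\pi^j=1+N^{1/\beta}(D^j)^2$. By \eqref{eq:w} and Lemma \ref{lem:pog},
\[
\sum_j\pi^j_tM^j_t\le1+N_t^{1/\beta}\,\E\big[|X_T-X_t|^2\,\big|\,\F_t\big]\le C .
\]
The Cauchy--Schwarz inequality then gives
\begin{equation}\label{eq:schur}
N\,d\tr\langle f\rangle\le C\sum_j|a_j|^2\frac N{\pi^j}\,dI^j .
\end{equation}
Let $\rho=r^{d/(d+1)}\ge r$, so that $\rho^{d-1}=\rho^{-2}r^d=r^{d-2+2\gamma}$. Since $N^{\gamma/(2d)}\le r^{-\gamma/2}(1+r^dN)$,
\[
\frac N{\pi^j}\le N\mathbf 1_{\{D^j\le\rho\}}+\rho^{-2}N^{\gamma/(2d)}\le C\rho^{-2}r^{-\gamma/2}+\big(N\mathbf 1_{\{D^j\le\rho\}}-C\rho^{-2}\big)_++\rho^{-2}r^{d-\gamma/2}N .
\]
Cover the $\rho$-neighborhood of $\supp\chi_j$ by boundedly many balls of radius $\rho/8$. By Lemma \ref{lem:max} and \eqref{eq:morrey}, the expected supremum of the second term is asymptotically at most $C\rho^{d-1}$. Covering $\T^d$ by balls of radius $1/8$ gives likewise $\limsup_n\E\sup_tN_t\le C$. By \eqref{eq:garsia},
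\[
\limsup_n\E\int_0^T\frac N{\pi^j}\,dI^j\le Cr^{d-2+3\gamma/2}\log(2/r)\le Cr^{d-2+\gamma}.
\]
Inserting this in \eqref{eq:schur} concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:growth}]
The first assertion follows from Proposition \ref{prop:approx}. Suppose that Assumption \ref{ass:main} holds.

\emph{Step 1: restoring the initial law.} Let $f$ be as in \eqref{eq:f}, with $\kappa>0$, and let $\bar f_n=\int f\,dp_n$. We construct, for large $n$, a random vector $G$ whose martingale $G_t=\E[G|\F_t]$ satisfies
\begin{equation}\label{eq:G}
G_0=f_0-\bar f_n,\qquad\E[G|X_T]=0,\qquad|G|\le C\kappa,\qquad\E\int_0^TN\,d\tr\langle G\rangle\le C\kappa^2 .
\end{equation}
This is the only place where the assumption is used. In case (i) we take $G=0$.

In the other cases there is $c_0>0$ such that $\psi_n-u(0,\cdot)\ge c_0$ for large $n$. In case (iii) this follows from uniform convergence. In case (ii), apply \eqref{eq:inf} and \eqref{eq:verif} with initial law $\delta_x$. They give $T+u(0,x)\le\min\psi_n+\bar V_d$, so $c_0=2$ works.

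By \eqref{eq:value} with $\lambda=w/\tau$, there is $\tau<T/2$, independent of $n$, such that $\psi_n-u(T-\tau,\cdot)\le c_0/3$. By \eqref{eq:wbound}, there is $t_0\le T/4$ such that $u(2t_0,\cdot)-u(0,\cdot)\le c_0/3$. Since $w$ is nonincreasing, for $t\le2t_0$,
\[
\frac{c_0}3\le\int_{2t_0}^{T-\tau}\frac{w(t',x)}{T-t'}\,dt'\le w(t,x)\log\frac T\tau .
\]
By Lemma \ref{lem:pog}, $N\le C$ on $[0,2t_0]\times\T^d$, so \eqref{eq:HJB} is uniformly parabolic there. By interior estimates, the derivatives of $\Sigma$ are bounded on $[0,t_0]\times\T^d$, uniformly in $n$. Hence the transition density $\Pi(x,y)$ from time $0$ to time $t_0$ satisfies $c\le\Pi\le C$. It follows that $|f_0|\le C\int|f|\,dp_n\le C\kappa$. Set
\[
G:=\frac{f_0-\bar f_n}{\Pi(X_0,X_{t_0})}.
\]
Then $G_0=f_0-\bar f_n$. For bounded $\phi$ on $\T^d$, we have $\E[G\phi(X_{t_0})]=\E[f_0-\bar f_n]\int\phi=0$, so $\E[G|X_T]=0$ by the Markov property. As $G_t$ is constant after $t_0$, \eqref{eq:G} follows.

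\emph{Step 2: growth in the class $\cK_M$.} Let $\psi\in\cK_M$ and $h=\psi-\psi^*$, and let $\bar h$ be the mean of $h$. We claim that
\begin{equation}\label{eq:L2}
\|h-\bar h\|_{L^2}^2\le C\,\cG(\psi),
\end{equation}
where in this step the constants may depend on $M$. In \eqref{eq:f} choose
\[
a_j=-\varepsilon r^{2-\gamma}h_j,\qquad h_j:=r^{-d}\int\chi_j\nabla h\,dx,
\]
with a small constant $\varepsilon$. Then $|a_j|,\kappa\le C\varepsilon r$. Also $\sum_ja_j=0$, so $\bar f_n\to0$. Assume that $\kappa>0$, and apply Lemma \ref{lem:pert} to $F_t=f_t-\bar f_n-G_t$ with $b=Cr^{-d/2}\kappa$. Since $J(X)=V(p_n)\to V(\mu_1)$, Proposition \ref{prop:key} and \eqref{eq:G} give
\[
\limsup_n\big(V(\nu_+)+V(\nu_-)\big)\le2V(\mu_1)+Cr^{\gamma-2}\kappa^2 .
\]
Along a subsequence, $(X_T,\theta F_T+\kappa\Xi,-\theta F_T+\kappa\Xi)$ converges in law to a triple $(Y,\Delta_+,\Delta_-)$ with $Y\sim\mu_1$ and $\E[\Delta_\pm|Y]=\pm f(Y)/2$. Therefore
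\[
\cA(\psi)+\cA(\psi^*)\le2V(\mu_1)+Cr^{\gamma-2}\kappa^2+\E\psi(Y+\Delta_+)+\E\psi^*(Y+\Delta_-).
\]
When $Y\in\supp\chi_j$, we have $|\Delta_\pm|\le\bar a_j:=C(\kappa+\max_i|a_i|)$, where $i$ ranges over the indices with $\supp\chi_i\cap\supp\chi_j\ne\emptyset$. For small $\varepsilon$, $\bar a_j\le r$. By Lemma \ref{lem:K}, the Taylor remainders at $Y$ have expectation at most $C\sum_j\bar a_j^2r^{d-1}\le C\kappa^2/r$. Since $\cG(\psi^*)=0$, we arrive at
\[
-\frac12\int f\cdot\nabla h\,d\mu_1\le\cG(\psi)+Cr^{\gamma-2}\kappa^2,
\quad\text{that is,}\quad
\Big(\frac\varepsilon{2\Lambda}-C\varepsilon^2\Big)r^{2-\gamma}\,r^d\sum_j|h_j|^2\le\cG(\psi).
\]
The last inequality is trivial if $\kappa=0$. Fix $\varepsilon$ small and average over the translates of the grid. With $\chi_r=r^{-d}\chi(\cdot/r)$, this gives $\|\chi_r*\nabla h\|_{L^2}^2\le Cr^{\gamma-2}\cG(\psi)$. The Fourier coefficients of $\chi_r$ are bounded below for $|k|\le1/(2r)$, so
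\[
\sum_{1/(4r)<|k|\le1/(2r)}|\widehat h(k)|^2\le Cr^\gamma\cG(\psi).
\]
Summing over dyadic $r$ proves \eqref{eq:L2}.

\emph{Step 3: general potentials.} Let $\phi$ be smooth with $\int\phi=0$ and $|\phi|\le1/(2\Lambda)$, and let $\nu=\mu_1-\phi$. Proposition \ref{prop:approx}, with $2\Lambda$ in place of $\Lambda$, gives a maximizer $\widetilde\psi\in\cK_C$ for the target $\nu$. Put $R(\phi)=V(\nu)-V(\mu_1)-\int\psi^*\phi$. By \eqref{eq:L2},
\[
R(\phi)+\cG(\widetilde\psi)=\int(\widetilde\psi-\psi^*)\phi\le C\,\cG(\widetilde\psi)^{1/2}\|\phi\|_{L^2}.
\]
Hence $R(\phi)\le C\|\phi\|_{L^2}^2$. By Lemma \ref{lem:V}, this extends to measurable $\phi$. For any potential $\psi$, testing $\cA(\psi)$ with $\nu$ now gives
\[
\cG(\psi)\ge\int(\psi-\psi^*)\phi-C\|\phi\|_{L^2}^2 .
\]
Take $\phi=\varepsilon\max\{-1,\min\{1,\psi-\psi^*-a\}\}$, with $a$ chosen so that $\int\phi=0$ and with $\varepsilon$ a small constant. This yields \eqref{eq:growth}.
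\end{proof}

\subsection{Proof of Theorem \ref{thm:conv}}

For a density $p$, write $\cE(p):=\KL(p|\mu_1)+\KL(\mu_1|p)$.

\begin{lemma}[\L ojasiewicz inequalities]\label{lem:PL}
If $p$ is a response to a potential $\psi$, then $\cG(\psi)\le C(\cE(p)+\cE(p)^{1/2})$. Under Assumption \ref{ass:main}, $\cG(\psi)\le C\cE(p)$.
\end{lemma}

\begin{proof}
Assume that $\cE=\cE(p)<\infty$ and $\cG=\cG(\psi)>0$. Let $y=\log(p/\mu_1)$, so that $\cE=\int(e^y-1)y\,d\mu_1$. Let $h=\psi-\psi^*-a$ for a constant $a$. Since $\psi^*$ is a maximizer,
\begin{equation}\label{eq:gaph}
\cG=V(\mu_1)-V(p)+\int\psi\,d(\mu_1-p)\le\int h(1-e^y)\,d\mu_1 .
\end{equation}
Suppose that $\{h\le1\}$ meets every ball of some radius $\rho\le\sqrt d$ in positive measure. Let $m=p(h>1+t)$, where $t>0$. Spread the mass of $p$ at each point $x\in\{h>1+t\}$ uniformly over $B_\rho(x)\cap\{h\le1\}$. The optimality of $p$ and Lemma \ref{lem:V} give $m(t-C\rho)\le C\omega(m\rho)$. Hence
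\begin{equation}\label{eq:tail}
p(h>1+t)\le C\rho^{-1}e^{-ct/\rho}.
\end{equation}

First choose $a$ such that $\essinf h=0$, and take $\rho=\sqrt d$. Then $\int e^{ch}dp\le C$ for a smaller constant $c$. In \eqref{eq:gaph}, the set $\{-1\le y\le0\}$ contributes at most $C\|h\|_{L^2(p)}\cE^{1/2}$. The set $\{y<-1\}$ has $\mu_1$-measure at most $2\cE$, and on it $ch\le2e^{(ch+y)/2}+|y|$. By the Cauchy--Schwarz inequality it contributes at most $C(\cE^{1/2}+\cE)$. This proves the first claim.

For the second claim we may therefore assume that $\cG$ is small. Choose $a$ as in \eqref{eq:growth}. Then $h\ge-C$ by \eqref{eq:inf}. The set $\{h>1\}$ has measure at most $C\cG$, so \eqref{eq:tail} holds with $\rho=C\cG^{1/d}$. Thus $\int_{\{h>2\}}e^h\,dp\le\cG/4$. On $\{h>2\}$ we use
\[
h(1-e^y)\le h\le e^{h+y}-1-y\le e^{h+y}+(e^y-1)y .
\]
On $\{-C\le h\le2\}$ we use $h(1-e^y)\le\varepsilon h^2+C_\varepsilon(e^y-1)y$. For small $\varepsilon$, \eqref{eq:gaph} and \eqref{eq:growth} give $\cG\le\cG/2+C\cE$.
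\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conv}]
We write $K_s=\KL(p_s|\mu_1)$ and $\cG_s=\cG(\psi_s)$.

\emph{Step 1: the implicit iteration.} Given a potential $\psi$, the strictly convex functional $V(\nu)+\int\psi\,d\nu+\eta\KL(\nu|\mu_1)$ has weakly compact sublevel sets in $L^1$. Let $p$ be its minimizer, and let $\psi'=\psi+\eta\log(p/\mu_1)$. Differentiate along the segment from $p$ to a bounded density $\nu$. By convexity of $V$ and monotone convergence for the entropy,
\[
V(\nu)+\int\psi'\,d\nu\ge V(p)+\int\psi'\,dp .
\]
The choice $\nu=\mu_1$ shows that $\log p\in L^1$, and $V\le\bar V$ shows that $\psi'$ is bounded below. So $\psi'$ is a potential with response $p$. Conversely, if a density $p'$ is a response to $\psi+\eta\log(p'/\mu_1)$, then it minimizes the functional above, because $\KL(\nu|p')\ge0$. This proves existence and uniqueness.

Testing $\cA(\psi)$ with $p$ gives $\cA(\psi')\ge\cA(\psi)+\eta\KL(p|\mu_1)$. Extend the iterates so that they are constant on each interval $(k\eta,(k+1)\eta]$. They then satisfy \eqref{eq:weak} on $\cS=\eta\mathbb N$, with $\Theta=0$.

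\emph{Step 2: the rates.} For any trajectory and $s<s'$ in $\cS$, \eqref{eq:weak} gives
\begin{equation}\label{eq:energy}
\cG_{s'}+\int_s^{s'}\cE(p_r)\,dr+\int(\Theta_{s'}-\Theta_s)\,d\mu_1\le\cG_s .
\end{equation}
Since $\|\log(p/\mu_1)\|_{L^1}\le C(\cE(p)^{1/2}+\cE(p))$, it follows that
\begin{equation}\label{eq:length}
\|\psi_{s'}-\psi_s\|_{L^1}\le C\sqrt{(s'-s)\cG_s}+C\cG_s .
\end{equation}
By Lemma \ref{lem:PL}, $\cE(p_s)\ge c\,\cG_s^2/(1+\cG_0)$ in general, and $\cE(p_s)\ge c\,\cG_s$ under Assumption \ref{ass:main}. Inserting these bounds in \eqref{eq:energy} gives the stated rates for $\cG_s$, uniformly in $\eta\le1$. Under Assumption \ref{ass:main}, \eqref{eq:length} then shows that $\psi_s$ converges exponentially in $L^1$, and \eqref{eq:growth} identifies the limit.

Now let $\varepsilon=s'-s$ and assume that $K_s<\infty$. Testing $\cA(\psi_{s'})$ with $p_s$ and using \eqref{eq:weak}, we get
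\begin{equation}\label{eq:mono}
\int_s^{s'}K_r\,dr\le\int(\psi_{s'}-\psi_s)\,dp_s\le\varepsilon K_s-\int(\Theta_{s'}-\Theta_s)\,dp_s ,
\end{equation}
where the second inequality uses $\KL(p_s|p_r)\ge0$. For the iteration, this shows that $K_s$ is nonincreasing. For a weak solution, it shows that the mean of $K$ over $[s,s']$ has a nonpositive derivative in $s$. In both cases,
\[
K_{s'}\le\frac1{s'-s}\int_s^{s'}K_r\,dr\le\frac{\cG_s}{s'-s},
\]
provided, for a weak solution, that $s'$ is a Lebesgue point of $K$. Taking $s\le s'/2$ close to $s'/2$ completes the proof of (ii) and (iii).

\emph{Step 3: compactness.} Let $(\psi^\eta,p^\eta)$ be the iterations with dyadic steps $\eta$, and fix $S>0$. Since $K^\eta_s\le K_0<\infty$, the densities $p_s^\eta$ are uniformly integrable. So are the $\psi^\eta_s$ for $s\le S$, because
\[
\cA(\psi_0)-\bar V\le\psi_s^\eta\le\psi_0+\int_0^{S+1}\frac{p^\eta_r}{\mu_1}\,dr .
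\]
By \eqref{eq:energy}, $\log p^\eta$ is bounded in $L^1((0,S)\times\T^d)$. Hence $s\mapsto\psi_s^\eta\in L^1$ has uniformly bounded variation on $[0,S]$, and the measure of $\{p^\eta<\varepsilon\}$ tends to $0$ with $\varepsilon$, uniformly in $\eta$. Translating by $z$ the mass of $p_s^\eta$ on the set $\{\psi_s^\eta>\psi_s^\eta(\cdot+z)\}$ gives
\[
\int\big(\psi_s^\eta-\psi_s^\eta(\cdot+z)\big)_+\,dp_s^\eta\le C\omega(|z|).
\]
The translations of $\psi^\eta$ are thus equicontinuous in $L^1((0,S)\times\T^d)$. A subsequence converges in $L^1_{\rm loc}$ to some $\psi$.

For dyadic $\varepsilon\ge\eta$, let $\bar p^\eta_s=\mu_1\exp((\psi^\eta_{s+\varepsilon}-\psi_s^\eta)/\varepsilon)$. This geometric mean of densities has mass at most one. The first inequality in \eqref{eq:mono} gives $\int\log(p_s^\eta/\bar p_s^\eta)\,dp_s^\eta\le K_s^\eta-K^\eta_{s+\varepsilon}$. By Pinsker's inequality,
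\[
\int_0^S\|p_s^\eta-\bar p_s^\eta\|_{L^1}^2\,ds\le C\varepsilon K_0 .
\]
For fixed $\varepsilon$, $\bar p^\eta$ converges in measure. Hence $p^\eta$ is Cauchy in measure, and it converges in $L^1_{\rm loc}$ to some $p$.

\emph{Step 4: the limit.} Pass to a subsequence that converges a.e., and in $L^1$ in each variable for a.e.\ value of the other. For a.e.\ $s$, Fatou's lemma and upper semicontinuity give
\[
V(p_s)+\int\psi_s\,dp_s\le\liminf_\eta\cA(\psi_s^\eta)\le\limsup_\eta\cA(\psi^\eta_s)\le\cA(\psi_s).
\]
So $p_s$ is a response to $\psi_s$, the values $\cA(\psi_s^\eta)$ converge, and the inequality in \eqref{eq:weak} passes to the limit. Apply Fatou's lemma to $p^\eta/\mu_1-\log(p^\eta/\mu_1)\ge0$. It shows that $\log p\in L^1_{\rm loc}$ and that the function $\Theta$ defined by \eqref{eq:weak} has a nondecreasing version. Inequality \eqref{eq:mono} used only these properties, and it gives
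\[
\int_0^S\!\!\int\frac{\Theta_{s+\varepsilon}-\Theta_s}\varepsilon\,dp_s\,ds\le\varepsilon K_0 .
\]
Since $p>0$ a.e., Fatou's lemma yields $\partial_s\Theta=0$ a.e. This proves (i).
\end{proof}

\subsection{Proof of Theorem \ref{thm:slow}}

\begin{proof}
\emph{Step 1: construction of $\mu_1$.} Let $\zeta$ be a smooth cutoff supported in $B_{1/4}(0)$ and equal to $1$ near $0$. For $\varepsilon\in[0,1]$, put
\[
\psi^\varepsilon(x)=\zeta(x)(|x|^2+\varepsilon)^{3/4}.
\]
Near $0$ we have $D^2\psi^\varepsilon\succeq\frac34(|x|^2+\varepsilon)^{-1/4}I_d$. By \eqref{eq:alg1}, for symmetric matrices $S$ with $|S|\le2$,
\begin{equation}\label{eq:flat}
\Psi^\varepsilon(x,S):=\lambda(D^2\psi^\varepsilon(x)+S)\le C\exp\big(-\tfrac38(|x|^2+\varepsilon)^{-1/4}\big).
\end{equation}
Recall that $D\log\lambda=-A/2$. Moreover,
\[
DA[S]=-ASA+\frac{A^2:S}{\tr A^2}A^2,\qquad |A|\le d,\qquad\tr A^2\ge d .
\]
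Hence $|D^k\lambda|\le C_k\lambda$ for every $k$. By \eqref{eq:flat}, all derivatives of $\Psi^\varepsilon$ are bounded on $\T^d\times\{|S|\le2\}$, uniformly in $\varepsilon>0$.

Let $u^\varepsilon$ solve \eqref{eq:HJB} with terminal value $\psi^\varepsilon$, where $\varepsilon>0$. Then $v=u^\varepsilon-\psi^\varepsilon$ solves $\partial_tv=\Psi^\varepsilon(x,D^2v)$ with $v(T,\cdot)=0$. Choose $c_1>0$ such that $\|D^4v\|_\infty\le c_1$ implies $\|D^2v\|_{C^2}\le1$ on $\T^d$, and work on a time interval $[t,T]$ where this bound holds. For a multi-index $\mathbf k$ of length $k\ge4$,
\[
\big(\partial_t+\tfrac12\Sigma:D^2\big)\partial^{\mathbf k}v=-\tfrac12\sum_i\mathbf k_i\,\partial_i\Sigma:D^2\partial^{\mathbf k-e_i}v+O(1+|D^kv|).
\]
The implied constant is dimensional for $k=4$, and for $k\ge5$ it depends on the bounds on derivatives of order less than $k$. Oleinik's inequality \cite[Lemma 3.2.3]{SV} states that a nonnegative $C^2$ matrix field satisfies
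\[
(\partial_i\Sigma:S)^2\le C\|D^2\Sigma\|_\infty\tr(S\Sigma S)
\]
for every symmetric $S$. It allows us to absorb the terms of order $k+1$, so that
\[
\big(\partial_t+\tfrac12\Sigma:D^2\big)|D^kv|^2\ge-C_k(1+|D^kv|^2).
\]
For $k=4$, the maximum principle and a continuity argument show that $\|D^4v\|_\infty\le c_1$ on all of $[0,T]$, provided $T$ is below a dimensional constant. By induction, all spatial derivatives of $v$ and $\Sigma$ are bounded uniformly in $\varepsilon$.

The same argument applies to the Fokker--Planck equation $\partial_tp=\frac12D^2:(\Sigma p)$ with $p(0,\cdot)=1$. Its solution $p^\varepsilon$ has uniformly bounded derivatives, and $p^\varepsilon\ge c$ by the maximum principle. Along a sequence $\varepsilon\to0$, $p^\varepsilon(T,\cdot)$ therefore converges to a smooth positive density, which we take as $\mu_1$. By Lemma \ref{lem:V}, $\mu_1$ is a response to $\psi^0$. Thus $\psi^0$ is a maximizer.

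\emph{Step 2: the other maximizers.} Let $\phi\in C_c^\infty(\T^d\setminus\{0\})$, and let $|\theta|$ be small. The densities $p^\varepsilon+\theta\frac tT\Delta\phi$ solve the Fokker--Planck equation with covariance
\[
\frac{\Sigma p^\varepsilon+2\theta\phi I_d/T}{p^\varepsilon+\theta\frac tT\Delta\phi}.
\]
This matrix equals $\Sigma$ outside $\supp\phi$. On $\supp\phi$ it is $\Sigma+O(\theta)$, and $\Sigma$ is uniformly elliptic there. Applying \eqref{eq:verif} and letting $\varepsilon\to0$, we get
\[
V(\mu_1+\theta\Delta\phi)+\theta\int\psi^0\Delta\phi\le V(\mu_1)+C_\phi\theta^2 .
\]
Any maximizer $\widetilde\psi$ satisfies $V(\mu_1+\theta\Delta\phi)+\theta\int\widetilde\psi\Delta\phi\ge V(\mu_1)$. Using both signs of $\theta$, we obtain
\begin{equation}\label{eq:unique}
\int(\widetilde\psi-\psi^0)\Delta\phi=0 .
\end{equation}
Since $\Delta\psi^0$ is unbounded near $0$, this proves (i).

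\emph{Step 3: slow trajectories.} Fix a nonzero $h_0\in C_c^\infty(B_1(0)\setminus\{0\})$ with $|D^2h_0|\le1$. For small $\rho$, let $h=\rho^2h_0(\cdot/\rho)$. By \eqref{eq:flat}, for $\varepsilon\le\rho^2$ the function $u^\varepsilon+h$ solves the equation in \eqref{eq:HJB} up to an error $Ce^{-c/\sqrt\rho}$. The comparison principle and the Fokker--Planck equation give
\[
\Big|\cA(\psi^\varepsilon+h)-\cA(\psi^\varepsilon)-\int h\,d\mu_0\Big|+\Big|\int h\,\big(p^\varepsilon(T,\cdot)-1\big)\Big|\le Ce^{-c/\sqrt\rho}.
\]
Hence $\cG(\psi^0+h)\le Ce^{-c/\sqrt\rho}$. On the other hand, $\int h\Delta h=-c\rho^{d+2}$ and $|\Delta h|\le C$. By \eqref{eq:unique} with $\phi=h$, the $L^1$ distance from $\psi^0+h$ to every maximizer is at least $c\rho^{d+2}$. For $\varepsilon=\varepsilon(\rho)$ small enough, the smooth potential $\psi_0=\psi^\varepsilon+h$ has both properties as well. After decreasing $c$, we may write $\cG(\psi_0)\le s_\rho^{-2}$ with $s_\rho=e^{c/\sqrt\rho}$. These potentials are bounded in $C^1$ as $\rho\to0$.

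Suppose that a trajectory started from $\psi_0$ satisfies $\cG(\psi_s)<s^{-1}(\log s)^{-4d-12}$ for all $s\in\cS$ with $s\ge s_\rho$. Pick one time of $\cS$ in each interval $[2^ks_\rho,2^{k+1}s_\rho)$. By \eqref{eq:length}, along these times $\psi_s$ converges in $L^1$ to a limit $\psi_\infty$ with
\[
\|\psi_\infty-\psi_0\|_{L^1}\le Cs_\rho^{-1/2}+C\sum_{k\ge0}(k+\rho^{-1/2})^{-2d-6}\le C\rho^{d+5/2}.
\]
The limit is bounded below by \eqref{eq:inf}, and it is a maximizer by upper semicontinuity. For small $\rho$ this contradicts the lower bound $c\rho^{d+2}$. Letting $\rho\to0$ proves (ii).
\end{proof}

\appendix

\section{Continuity of the primal value - Proof of Lemma \ref{lem:V}}\label{app:V}

\begin{proof}
Convexity follows by randomizing at time $0$. We claim that for $|z|\le\sqrt d$ and $\tau\le1$ there is a martingale on $[0,2\tau]$, starting at $0$ and ending in $z+\Z^d$, with cost at most
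\begin{equation}\label{eq:move}
2\tau+C|z|\log\Big(e+\frac1{\tau|z|}\Big).
\end{equation}
For $z=0$, the constant martingale has cost $2\tau$. Otherwise, use the covariance $|z|^2I_d/\tau$ on $[0,\tau]$, at a cost of at most $\tau+|z|^2\log(|z|^2/\tau)$. Let $M_0^i\in(0,1)$ be the fractional part of $X^i_\tau-z^i$. On $[\tau,2\tau)$, move the coordinates according to the conditionally independent diffusions
\[
dM_s^i=q_i(s)\,dW_s^i,\qquad q_i=M^i(1-M^i),\qquad s=-\log(2-t/\tau)\in[0,\infty).
\]
Each $M^i$ converges to $0$ or $1$, so $X_{2\tau}\in z+\Z^d$. On this interval $\lambda=\bar qe^s/\tau$, with $\bar q=\frac1d\sum_iq_i^2\le1$. The cost of this interval is therefore at most
\[
\tau+\E\int_0^\infty\bar q\,\Big(s+\log\frac1\tau+\sum_j\log\frac1{q_j}\Big)ds .
\]
Condition on $M_0$. By It\^o's formula, $q_i$ has drift $-q_i^2$, $\sqrt{q_i}$ has drift $-\sqrt{q_i}/8$, and $\log q_i$ has drift at least $-1/2$. Thus
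\[
\E\int_s^\infty q_i^2=\E q_i(s)\le\min\big(q_i(0),e^{-s/8}\big),\qquad\E\log\frac1{q_j(s)}\le\log\frac1{q_j(0)}+\frac s2 .
\]
In particular, $\E\int_0^\infty sq_i^2\,ds\le Cq_i(0)\log(1/q_i(0))$. To bound the terms $q_i^2\log(1/q_j)$, use independence when $i\ne j$. When $i=j$, use $x\log(1/x)\le x\log(1/y)+y$ with $x=q_i^2$ and $y=q_i(0)e^{-s}$. The conditional cost is then at most
\[
\tau+C\sum_{i,j}q_i(0)\log\frac1{\tau q_j(0)} .
\]
Now $q_i(0)\le|X_\tau^i-z^i|$, and $M_0^j$ has a density bounded by $C/|z|$. The Cauchy--Schwarz inequality gives \eqref{eq:move}.

To bound $V(\nu)$, take $\tau=\min(1,T/2)$. Run a Brownian motion, at zero cost, until time $T-2\tau$. Then move to an independent target with law $\nu$.

Finally, let $X$ be nearly optimal for $\nu$, and put $\delta=\mathsf W_1(\nu,\nu')$ and $\tau=\min(\delta,1,T/4)$. By \eqref{eq:clock}, running $X$ on $[0,T-2\tau]$ increases its cost by at most $C\tau$. Then draw a displacement $z$ from an optimal coupling of $\nu$ and $\nu'$, and use \eqref{eq:move}. By Jensen's inequality, the total additional cost is at most $C\omega(\delta)$.
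\end{proof}

\section{Almost semiconvex functions - Proof of Lemma \ref{lem:K}}\label{app:K}

\begin{proof}
By mollification we may assume that $\psi$ and $m$ are smooth. Write $\avg_B$ for the mean over $B$. Let $b\in\R^d$, and let $e$ be the unit vector in the direction of $\nabla\psi(x)-b$. For $y\in B_{a/2}(ae)$,
\[
\frac a2|\nabla\psi(x)-b|\le(\nabla\psi(x)-b)\cdot y\le(\nabla\psi(x+y)-b)\cdot y+|y|^2\int_0^1m(x+sy)\,ds .
\]
Average over $y$, and use $\avg_{B_{2sa}(x)}m\le s^{-1/2}(\avg_{B_{2a}(x)}m^{2d})^{1/(2d)}$. This gives
\begin{equation}\label{eq:grad}
|\nabla\psi(x)-b|\le C\avg_{B_{2a}(x)}|\nabla\psi-b|+Ca\big(\avg_{B_{2a}(x)}m^{2d}\big)^{1/(2d)}.
\end{equation}
We have $|D^2\psi|\le\Delta\psi+2dm$. Integrating over $\T^d$ gives $\|\nabla\psi\|_{L^1}\le C\|D^2\psi\|_{L^1}\le CM$. Then \eqref{eq:grad}, with $a=1$ and $b=0$, gives $\Lip\psi\le CM$. Integrating the same bound on $|D^2\psi|$ against a cutoff for $B_r$ gives $|D^2\psi|(B_r)\le CMr^{d-1}$.

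Finally, apply \eqref{eq:grad} at the points of $B_a(x)$, with $b=\avg_{B_{3a}(x)}\nabla\psi$. By Poincar\'e's inequality, the oscillation of $\nabla\psi$ on $B_a(x)$ is at most
\[
Ca\avg_{B_{3a}(x)}|D^2\psi|+Ca\big(\avg_{B_{3a}(x)}m^{2d}\big)^{1/(2d)}.
\]
By Fubini's theorem and H\"older's inequality, the integral of this expression over $x\in B_r$ is at most $CMar^{d-1}$. Multiplying by $a$ bounds the Taylor remainder.
\end{proof}

\end{document}
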